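\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the ranks of mixed Hessians and algebras presented by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gondim and Zappalà, the mixed Hessians of a form compute the ranks of the Lefschetz maps of its Artinian Gorenstein algebra. We show that, for algebras presented by quadrics, these ranks count faces of simplicial complexes. This gives a criterion for maximal rank that involves only the Hilbert vector.
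We prove that the Migliore--Nagel injectivity conjecture holds in socle degree $d\ge3$ and codimension $r$ if and only if $r<2^{d-1}+2(d-1)$. In particular, in socle degree four the Weak Lefschetz Property (WLP) can fail exactly when $r\ge14$.
For every complete intersection of $r$ quadrics, multiplication by a general linear form is injective on $A_k$ for $k\le 2r/9$, and on $A_2$ for $r\ge 6$. This settles the remaining case, that of cubics, of Beauville's problem on the variation of hyperplane sections.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Gordan and Noether \cite{GN} it has been known that the vanishing of the Hessian of a form is a strong constraint, which one exploits by differentiating a relation among the rows of the Hessian matrix. Maeno and Watanabe \cite{MW} connected this subject with the Strong Lefschetz Property through Hessians of higher order. Gondim and Zappalà \cite{GZ2} then defined the mixed Hessians $\Hess_f^{(k,l)}$ of a form $f$ of degree $d$. Their main theorem identifies $\Hess_f^{(k,l)}$ with the multiplication $L^{d-k-l}\colon A_k\to A_{d-l}$ in the Gorenstein algebra $A$ of $f$. It has been used to describe Jordan types \cite{CG,Al} and Laplace equations \cite{AAG}.

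That theorem translates the Lefschetz properties into a question about ranks, but it does not say what the ranks are. Here we bound them. Suppose that $A$ is presented by quadrics, and let $h_k=\dim A_k$. Our main result, Theorem \ref{thm:main}, says that for each $k$ there is a simplicial complex with $h_k$ faces such that $\rk\Hess_f^{(k,l)}$ is the number of its faces with at most $l$ elements. Consequently
$$\rk \Hess_f^{(k,l)}\ \ge\ \min\{h_k,\ 2^{l+1}-1\}.$$

Migliore and Nagel \cite{MN} conjectured that, for Gorenstein algebras presented by quadrics with $d\ge 3$, a general linear form is injective from $A_1$ to $A_2$. They proved this for complete intersections. Counterexamples were given in \cite{GZ1,GZ2}; see \cite{MS,HN} for later examples failing the WLP. The least codimension $r$ of a counterexample was determined in \cite{GZ2} for $d=3$, where it is $8$. We find all pairs $(r,d)$: a counterexample exists if and only if $r\ge 2^{d-1}+2(d-1)$ (Theorem \ref{thm:threshold}). So the Turán algebras $TA(2,\dots,2)$ of \cite{GZ1,GZ2} are minimal in every degree. It also follows that, for even $d\ge4$, the WLP can fail whenever $r\ge d+10$, and that this is optimal for $d=4$. The bound in \cite{GZ2} was $d+12$.

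It is conjectured that all complete intersections in characteristic zero have the WLP \cite{RRR}. For $r\ge5$ forms of degree $e$, the best general result we know is that of Boij, Migliore, Miró-Roig and Nagel \cite{BMMN}, which improves on \cite{AR,BM}. It gives injectivity on $A_k$ for $k\le 3(e-1)/2$, and for quadrics this means $k\le1$. The WLP is known for up to five quadrics \cite{AR}; see \cite{BFP,BF} for results on the strong property. We do not prove the conjecture, but we obtain a range of degrees that grows linearly with $r$, as well as the WLP for six quadrics (Corollary \ref{cor:ci}). We deduce that the hyperplane sections of every smooth cubic hypersurface of dimension at least four have maximal variation, the case of Beauville's problem \cite{Be2} left open in \cite{BMMN}.

One ingredient is the quadratic case of the Eisenbud--Green--Harris conjecture \cite{EGH}. A proof of the whole conjecture in characteristic zero has recently appeared in the preprint \cite{OA}. We include a short proof of the case we need, so that our results on quadrics do not depend on that preprint. Only Corollary \ref{cor:higher} uses \cite{OA}. It extends the range of \cite{BMMN} to $k\le5(e-1)/3$, and also gives a range linear in $r$.

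The paper is arranged as follows. The first section fixes notation and recalls the Hessian criterion. The second shows that the ranks of the mixed Hessians are governed by quotients of $A$. The third attaches a simplicial complex to such a quotient and proves the main theorem. The fourth treats the Migliore--Nagel conjecture, and the last one treats complete intersections.

\section{Artinian Gorenstein algebras and mixed Hessians}

\subsection{Lefschetz properties}

Throughout, $\K$ is a field of characteristic zero. Hilbert vectors and generic ranks are unchanged by field extension, so in the proofs we may take $\K$ algebraically closed.

Let $R=\K[x_1,\dots,x_r]$, and let $Q=\K[X_1,\dots,X_r]$ act on $R$ by $X_i=\partial/\partial x_i$. A standard graded Artinian Gorenstein algebra of codimension $r$ and socle degree $d$ has the form $A=Q/I$, where $I=\ann_Q(f)$, $f\in R_d$ and $I_1=0$. We put $h_k=\dim A_k$. The pairings $A_k\times A_{d-k}\to A_d$ are perfect. For $0\neq m\in A_1$, the quotient $A/(0:m)$ is the Gorenstein algebra of the form $m(f)$, and its socle degree is $d-1$.

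The algebra $A$ has the \emph{Weak Lefschetz Property} (WLP) if, for a general $L\in A_1$, all the maps $L\colon A_k\to A_{k+1}$ have maximal rank. We use two standard consequences of duality (see \cite[Section 1]{GZ2}). If $L$ is injective on $A_k$ with $k<d$, then it is injective on $A_j$ for $j\le k$. The WLP holds if and only if a general $L$ is injective on $A_k$ for $k=\lfloor (d-1)/2\rfloor$.

\begin{defin}
An Artinian algebra $Q/I$ \emph{satisfies} (Q) if the quadrics in $I$ have no common zero in $\PP^{r-1}_{\overline\K}$. Equivalently, $I$ contains a regular sequence of $r$ quadrics.
\end{defin}

Artinian algebras presented by quadrics satisfy (Q). The condition passes to field extensions and to graded quotients, also after the linear forms of the ideal are eliminated.

\subsection{The Hessian criterion}

Let $k+l\le d$, and let $(\alpha_i)$ and $(\beta_j)$ be bases of $A_k$ and $A_l$. The \emph{mixed Hessian} is the matrix $\Hess_f^{(k,l)}=[\alpha_i\beta_j(f)]$. We write $\rho_{k,l}$ for its rank over $\K(x_1,\dots,x_r)$, and set $\rho_{k,-1}=0$. For $a\in \K^r$ let $L_a=\sum a_iX_i$.

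\begin{thm}[{\cite[Theorem 2.4]{GZ2}}]\label{thm:GZ}
The matrix $(d-k-l)!\,\Hess_f^{(k,l)}(a)$ represents the map $L_a^{d-k-l}\colon A_k\to A_{d-l}\simeq A_l^*$.
\end{thm}

Thus $\rho_{k,l}$ is the rank of this map for general $a$. In particular $\rho_{k,d-k}=h_k$.

\section{Mixed Hessians and Hilbert functions}

In this section $a_1,\dots,a_r$ are indeterminates, $\F=\K(a_1,\dots,a_r)$, $A_\F=A\otimes_\K\F$ and $L=\sum a_iX_i$. The operators $\partial_i=\partial/\partial a_i$ are derivations of $A_\F$. They preserve degrees, and $\partial_iL=X_i$.

\begin{lema}\label{lema:diff}
Let $\alpha\in A_\F$ and $j\ge0$. If $L^{j+1}\alpha=0$, then
$$L^{j+1}\partial_i\alpha=-(j+1)X_iL^{j}\alpha\qquad\text{and}\qquad L^{j+2}\partial_i\alpha=0.$$
\end{lema}

\begin{proof}
Apply $\partial_i$ to $L^{j+1}\alpha=0$, and then multiply by $L$.
\end{proof}

\begin{thm}\label{thm:rows}
Let $f$ be any nonzero form of degree $d$ and let $0\le k\le d$. There is a graded quotient algebra $B$ of $A_\F/(L)$, of dimension $h_k$ over $\F$, such that
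$$\rho_{k,l}=\dim B_0+\dim B_1+\dots+\dim B_l\qquad(0\le l\le d-k).$$
\end{thm}

\begin{proof}
Consider the graded subspace
$$J=\bigoplus_{j\ge0}J_{k+j},\qquad J_{k+j}=L^j(A_\F)_k\cap(0:L).$$
We claim that $J$ is an ideal. An element of $J_{k+j}$ has the form $\beta=L^j\alpha$, with $\deg\alpha=k$ and $L^{j+1}\alpha=0$. By Lemma \ref{lema:diff}, $X_i\beta\in L^{j+1}(A_\F)_k$. Since $L$ kills $X_i\beta$, we get $X_i\beta\in J_{k+j+1}$, as claimed.

The space $J_{k+j}$ is the kernel of the surjection $L\colon L^j(A_\F)_k\to L^{j+1}(A_\F)_k$. Taking $j=d-k-l$ and using Theorem \ref{thm:GZ}, we find
$$\dim J_{d-l}=\rho_{k,l}-\rho_{k,l-1}\qquad(0\le l\le d-k).$$

Let $B=A_\F/(0:J)$. It is a quotient of $A_\F/(L)$, because $LJ=0$. Every nonzero ideal of $A_\F$ contains the socle, so an element of degree $l$ kills $J$ if and only if it kills $J_{d-l}$. Hence $B_l$ is dual to $J_{d-l}$. This gives the formula, and shows that $B_l=0$ for $l>d-k$. Finally, $\dim B=\rho_{k,d-k}=h_k$.
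\end{proof}

\begin{rmk}
The mechanism of this proof is classical. It lies behind the prolongation property of fundamental forms \cite{GH}, the Socle Lemma \cite{HU} and the Borel-fixedness of generic initial ideals \cite{Gr}, and it was applied to Lefschetz problems in \cite{AR,BFP}. Altafi \cite{Al} obtains Hilbert functions from the same array of ranks by fixing the power of $L$ instead of the degree $k$. The features that matter here are that $B$ inherits the equations of $A$ and that its length is only $h_k$.
\end{rmk}

\section{A simplicial construction}

The next statement is the Eisenbud--Green--Harris conjecture for quadrics, and we do not claim it as new. It is contained in \cite{OA}, to which we owe the idea of using linear forms with coefficients in a division algebra. For quadrics, a suitable division algebra comes from the following theorem of Aubry and Lemaire \cite{AL}.

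\emph{Let $\mathfrak g$ be a finite-dimensional, positively graded Lie superalgebra over an algebraically closed field of characteristic zero. If $[v,v]\neq0$ for every nonzero odd element $v$, then the enveloping algebra $U(\mathfrak g)$ is a domain.}

In the case used below, this says that the graded Clifford algebra of a base point free system of quadrics is a domain.

\begin{prop}\label{prop:egh}
Let $B\ne0$ be a standard graded algebra satisfying {\rm (Q)}. There is a simplicial complex that has exactly $\dim B_i$ faces of cardinality $i$, for every $i\ge0$.
\end{prop}

\begin{proof}
Assume that $\K$ is algebraically closed and that $B$ is a quotient of $Q/(q_1,\dots,q_r)$, where the $q_j$ are a regular sequence of quadrics.

Let $\mathfrak g$ have a basis consisting of odd elements $e_{ib}$ of degree $1$ and central elements $y_{ij}$ of degree $2$, with $1\le i,j,b\le r$. The bracket of odd elements is the symmetric bilinear map determined by
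$$[v,v]=2\sum_{i,j}q_j(\xi_{i1},\dots,\xi_{ir})\,y_{ij}\qquad\text{for } v=\sum_{i,b}\xi_{ib}e_{ib}.$$
The $q_j$ have no nontrivial common zero, so $U(\mathfrak g)$ is a domain. By the Poincaré--Birkhoff--Witt theorem it is free of finite rank over the central polynomial ring $\K[y]$. Hence $D=U(\mathfrak g)\otimes_{\K[y]}\E$, where $\E=\K(y)$, is a division algebra of finite dimension $\delta$ over $\E$.

Let $M=D\otimes_\K Q$, graded by the degree in the central variables $X_b$, and put $\theta_i=\sum_b e_{ib}X_b$. Then
$$\theta_i\theta_j=-\theta_j\theta_i\quad(i\ne j),\qquad \theta_i^2=p_i:=\sum_jy_{ij}q_j.$$
The matrix $(y_{ij})$ is invertible, so $p_1,\dots,p_r$ is a regular sequence in $\E[X]$.

Let $M^{(j)}=M/(\theta_1M+\dots+\theta_jM)$. We claim that $M^{(j)}$ is a Cohen--Macaulay $\E[X]$-module of dimension $r-j$, with Hilbert series $\delta(1-z)^{j-r}$. This is clear for $j=0$. Assume it for some $j<r$. The module $M^{(j)}$ is killed by $p_1,\dots,p_j$, so $M^{(j)}/p_{j+1}M^{(j)}$ has dimension at most $r-j-1$. Hence $p_{j+1}$ is a nonzerodivisor on $M^{(j)}$. By anticommutativity, left multiplication by $\theta_{j+1}$ is defined on $M^{(j)}$. It is injective, because its square is $p_{j+1}$. The claim for $j+1$ now follows from the depth lemma and the exact sequence
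$$0\to M^{(j)}(-1)\to M^{(j)}\to M^{(j+1)}\to0.$$

In particular $M^{(r)}$ is concentrated in degree zero. By induction on the degree, the products of the $\theta_i$ span $M$ as a right $D$-vector space. In $D\otimes_\K B$ we have $\theta_i^2=0$. Therefore $D\otimes_\K B_s$, whose dimension over $D$ is $\dim_\K B_s$, is spanned by the ordered products $\theta_\sigma=\prod_{i\in\sigma}\theta_i$ with $|\sigma|=s$.

For subsets of the same cardinality, write $\tau\prec\sigma$ if $\sum_{i\in\tau}2^i<\sum_{i\in\sigma}2^i$. Let $\Delta$ be the set of those $\sigma$ such that, in $D\otimes_\K B$, the element $\theta_\sigma$ is not in the right $D$-span of the $\theta_\tau$ with $\tau\prec\sigma$. The $\theta_\sigma$ with $\sigma\in\Delta$ form a basis. Suppose that $\sigma\notin\Delta$ and $i\notin\sigma$. Multiplying a relation $\theta_\sigma=\sum_{\tau\prec\sigma}\theta_\tau c_\tau$ on the left by $\theta_i$ shows that $\sigma\cup\{i\}\notin\Delta$. Thus $\Delta$ is a simplicial complex.
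\end{proof}

\begin{cor}\label{cor:length}
Suppose that $B$ satisfies {\rm (Q)} and that $B_t\ne0$, with $t\ge2$. Then $\dim B_1\ge t$ and $\dim B\ge2^t$. If moreover $\dim B_{t-1}>t$, then $\dim B\ge 2^t+2^{t-2}$.
\end{cor}

\begin{proof}
The complex has a face $\sigma$ with $t$ elements, and it contains all subsets of $\sigma$. If $\dim B_{t-1}>t$, some face $\tau$ with $t-1$ elements has a vertex $v\notin\sigma$. The $2^{t-2}$ subsets of $\tau$ containing $v$ are further faces.
\end{proof}

\begin{thm}\label{thm:main}
Let $A=Q/\ann_Q(f)$ have socle degree $d$ and satisfy {\rm (Q)}; for instance, let $A$ be presented by quadrics. For each $0\le k\le d$ there is a simplicial complex $\Delta_k$ with $h_k$ faces, the empty face included, such that
$$\rk\Hess_f^{(k,l)}=\#\{\sigma\in\Delta_k:\ |\sigma|\le l\}\qquad(0\le l\le d-k).$$
In particular, $\rk\Hess_f^{(k,l)}\ge\min\{h_k,\,2^{l+1}-1\}$.
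\end{thm}

\begin{proof}
The algebra $B$ of Theorem \ref{thm:rows} satisfies (Q) over $\F$. Let $\Delta_k$ be the complex attached to it by Proposition \ref{prop:egh}. If the rank is less than $h_k$, then $\Delta_k$ has a face with $l+1$ elements, and this face has $2^{l+1}-1$ proper subsets.
\end{proof}

\begin{cor}[Numerical Lefschetz criterion]\label{cor:criterion}
Let $A$ be as in Theorem \ref{thm:main}, let $L\in A_1$ be general, and let $k+s\le d$. If $h_k<2^{d-k-s+1}$, then $L^s\colon A_k\to A_{k+s}$ is injective. In particular, $L$ is injective on $A_k$ whenever $h_k<2^{d-k}$.
\end{cor}

\begin{proof}
Apply Theorems \ref{thm:main} and \ref{thm:GZ} with $l=d-k-s$.
\end{proof}

\section{Algebras presented by quadrics}

By Corollary \ref{cor:criterion}, a counterexample to the injectivity conjecture has codimension at least $2^{d-1}$. We now find the exact value.

\begin{thm}\label{thm:threshold}
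Let $d\ge3$.
\begin{enumerate}
\item Let $A$ be an Artinian Gorenstein algebra satisfying {\rm (Q)}, of socle degree $d$ and codimension $r<2^{d-1}+2(d-1)$. Then a general $L\in A_1$ is injective from $A_1$ to $A_2$.
\item For each $r\ge2^{d-1}+2(d-1)$ there is an Artinian Gorenstein algebra presented by quadrics, of socle degree $d$ and codimension $r$, in which no linear form is injective from $A_1$ to $A_2$.
\end{enumerate}
\end{thm}

\subsection{The lower bound}

Put $t=d-1\ge 2$. Suppose that $A$ satisfies (Q) and that a general linear form is not injective on $A_1$. We must show that $r\ge2^t+2t$.

There is a nonzero $m\in A_1\otimes\K[a_1,\dots,a_r]$ with $Lm=0$, where $L=\sum a_iX_i$. For $a\in\K^r$ put $G_a=A/(0:m(a))$. Fix a dense open set $\Omega\subset\K^r$ on which $m(a)\neq0$, $f(a)\ne0$ and the Hilbert vector of $G_a$ is constant. For $a\in\Omega$, the algebra $G_a$ is Gorenstein of socle degree $t$ and satisfies (Q). Let
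$$u=\dim (G_a)_1=\dim(G_a)_{t-1}.$$
By Corollary \ref{cor:length}, $u\ge t$.

Let $T\subset A_1$ be the span of the $m(a)$ with $a\in\Omega$. Then $m\in T\otimes\K[a_1,\dots,a_r]$, so $T$ also contains the values of all derivatives of $m$. For fixed $a\in\Omega$, let $T^{(j)}\subset T$ be the span of the $\partial^\gamma m(a)$ with $|\gamma|\le j$, and put $T^{(-1)}=0$.

\begin{lema}\label{lema:osc}
We have $L_a^{j+1}T^{(j)}=0$ and $\dim T^{(j)}/T^{(j-1)}\ge\dim(G_a)_j$. In particular, $\dim T\ge\dim G_a$.
\end{lema}

\begin{proof}
By Lemma \ref{lema:diff} and induction on $j=|\gamma|$,
$$L^{j+1}\partial^\gamma m=0,\qquad L^j\partial^\gamma m=(-1)^jj!\,X^\gamma m.$$
So $L_a^j$ kills $T^{(j-1)}$ and maps $T^{(j)}$ onto $A_j\,m(a)\simeq(G_a)_j$.
\end{proof}

We identify $A_t$ with $A_1^*$, and regard the elements of $Q$ as polynomial functions on this space. Put
$$\Lambda_a=A_{t-1}\,m(a),\qquad \Lambda=\sum_{a\in\Omega}\Lambda_a=A_{t-1}T,\qquad n=\dim\Lambda .$$
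By duality, $\Lambda_a$ is the common zero set of the linear forms in $(0:m(a))$. Hence $\dim\Lambda_a=u$, the form $L_a$ vanishes on $\Lambda_a$, and $G_a$ is a quotient of the coordinate ring of $\Lambda_a$.

\begin{lema}\label{lema:span}
We have $n\ge u+1$. If $u=t$, then $n\ge2t$.
\end{lema}

\begin{proof}
No nonzero vector lies in every $\Lambda_a$, since all the $L_a$ with $a\in\Omega$ would vanish on it. This gives $n\ge u+1$.

Now let $u=t$. Choose a regular sequence of quadrics $q_1,\dots,q_r\in I$. It defines a finite map $F\colon A_1^*\to\K^r$.

Fix $a\in\Omega$, and let $P$ be the coordinate ring of $\Lambda_a$. There are $t$ linear combinations $p_1,\dots,p_t$ of the restrictions $q_i|_{\Lambda_a}$ that form a regular sequence in $P$. The algebra $P/(p_1,\dots,p_t)$ is Gorenstein of socle degree $t$, and its quotient $G_a$ is nonzero in degree $t$. So the two algebras are equal. It follows that every $q_i|_{\Lambda_a}$ is a linear combination of the $p_j$. Thus each fiber of the finite map $p=(p_1,\dots,p_t)\colon\Lambda_a\to\K^t$ lies in a fiber of $F$.

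The fiber of $p$ over a general point $c$ is reduced, since the characteristic is zero. The leading forms of the elements of its ideal $(p_1-c_1,\dots,p_t-c_t)$ lie in $(p_1,\dots,p_t)$, because the $p_j$ are a regular sequence. Hence no nonzero linear form vanishes on this fiber. We conclude that, for general $x\in\Lambda_a$,
\begin{equation}\label{eq:fiber}
\Lambda_a\ \text{ is spanned by }\ \Lambda_a\cap F^{-1}(F(x)).
\end{equation}

The variety $Z=\{(a,x):a\in\Omega,\ x\in\Lambda_a\}$ is a vector bundle over $\Omega$, and so is irreducible of dimension $r+t$. The pairs satisfying \eqref{eq:fiber} form a constructible subset, by Chevalley's theorem. This subset is dense in each fiber over $\Omega$, so it contains a dense open set $Z^\circ\subset Z$.

Fix $x$. The set $F^{-1}(F(x))$ is finite, so \eqref{eq:fiber} leaves only finitely many possibilities for the $t$-dimensional space $\Lambda_a$. For each of them, $L_a$ lies in the $(r-t)$-dimensional space of linear forms vanishing on it. Therefore the fibers of the projection $Z^\circ\to\Lambda$ have dimension at most $r-t$, and $n\ge(r+t)-(r-t)=2t$.
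\end{proof}

\begin{lema}\label{lema:square}
If $T^2=0$, then $r\ge2^t+2t$.
\end{lema}

\begin{proof}
In this case the elements of $T$ vanish on $\Lambda=A_{t-1}T$. Hence $r\ge\dim T+n\ge\dim G_a+n$. We apply Corollary \ref{cor:length} and Lemma \ref{lema:span}. If $u=t$, we get $r\ge2^t+2t$. If $u>t$, we get $r\ge2^t+2^{t-2}+t+2\ge 2^t+2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(1)]
We prove that $r\ge 2^t+2t$ by induction on $t$.

Let $t=2$. For every $i$ we have $X_im^2=-mL\,\partial_im=0$. So $m^2$ is a socle element of degree $2$, and $m^2=0$. Differentiating gives $m\,\partial_im=0$. Thus the space $(0:m(a))_1$, of dimension $r-u$, contains both $T^{(1)}$ and $L_a$. By Lemma \ref{lema:osc}, $\dim T^{(1)}\ge u+1$ and $L_a^2T^{(1)}=0$. Since $f(a)\neq0$ we have $L_a^3\ne0$, so $L_a\notin T^{(1)}$. Therefore $r\ge2u+2$, which suffices if $u\ge3$.

If $u=2$, it is enough by Lemma \ref{lema:square} to show that $T^2=0$. Otherwise, for general $a$ and $b$, the product $m(a)m(b)$ is a nonzero element of $\Lambda_a\cap\Lambda_b$. Meeting is a closed condition, so any two of the lines $\PP(\Lambda_a)$, $a\in\Omega$, meet. These lines are then concurrent or coplanar. The first case was excluded at the start of the proof of Lemma \ref{lema:span}, and the second contradicts $n\ge4$.

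Now let $t\ge3$. Suppose that, for some $a\in\Omega$, a general linear form is not injective on $(G_a)_1$. By induction, $u\ge2^{t-1}+2(t-1)$. The degrees $0,1,t-1,t$ are distinct, so Lemma \ref{lema:osc} gives
$$r\ge\dim G_a\ge2+2u\ge2^t+2t.$$
In the remaining case, for each $a\in\Omega$ and for general $b$, the form $L_b$ is injective on $(G_a)_1$. Since $L_b\,m(b)=0$, the image of $m(b)$ in $G_a$ is zero. That is, $m(a)m(b)=0$. Hence $T^2=0$, and Lemma \ref{lema:square} applies.
\end{proof}

\subsection{Examples in every codimension}

We keep $t=d-1$. Take variables $v_{j,\varepsilon}$, $x_\alpha$ and $w_i$, where $1\le j\le t$, $\varepsilon\in\{0,1\}$, $\alpha\in\{0,1\}^t$ and $1\le i\le s$. Capital letters denote the corresponding derivations. Put
$$f_s=\sum_\alpha x_\alpha v_{1,\alpha_1}\cdots v_{t,\alpha_t}+\tfrac12(w_1^2+\dots+w_s^2)\,p,\qquad p=v_{1,0}\cdots v_{t-1,0}.$$
The form $f_0$ defines the Turán algebra $TA(2,\dots,2)$, whose failure of injectivity is \cite[Theorem 4.12]{GZ2}. The extra term generalizes the one used in \cite[Example 5.7]{GZ2} for $d=3$.

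\begin{proof}[Proof of Theorem \ref{thm:threshold}(2)]
The algebra $A'$ of $f_0$ is presented by quadrics, as is every Turán algebra \cite{GZ1}. Let $\xi=X_{(0,\dots,0)}V_{t,0}$, so that $\xi(f_0)=p$ and $\xi(p)=0$. The following quadrics annihilate $f_s$:
\begin{itemize}
\item the quadrics defining $A'$, which kill $p$ because $p$ is a derivative of $f_0$;
\item $W_iW_j$ for $i\ne j$, and $W_i^2-\xi$;
\item $W_iY$, where $Y$ is any $X_\alpha$ or $V_{j,\varepsilon}$ other than $V_{1,0},\dots,V_{t-1,0}$.
\end{itemize}
The quotient by these quadrics is spanned by the image of $A'$ and by the products $W_i\mu$, where $\mu$ is a square-free monomial in $V_{1,0},\dots,V_{t-1,0}$. So its dimension is at most $\dim A'+s2^{t-1}$.

On the other hand, the derivatives of $f_s$ with respect to the $x$ and $v$ variables are even in $w$, and at $w=0$ they specialize to the derivatives of $f_0$. They span a space of dimension at least $\dim A'$. The $s2^{t-1}$ derivatives $W_i\mu(f_s)=w_i\,\mu(p)$ are odd in $w$ and linearly independent. Therefore the listed quadrics generate $\ann(f_s)$. The algebra of $f_s$ is thus presented by quadrics, and it has socle degree $d$ and codimension $2^t+2t+s$.

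Let $L$ be general, and let $c_{j,\varepsilon}$ be its coefficient on $V_{j,\varepsilon}$. The nonzero form
$$g=\prod_{j=1}^t(c_{j,1}v_{j,0}-c_{j,0}v_{j,1})$$
satisfies $L(g)=0$. It equals $m(f_s)$ for some linear combination $m$ of the $X_\alpha$. So $m\ne0$ and $Lm=0$. By semicontinuity, no linear form is injective in degree one.
\end{proof}

\begin{cor}\label{cor:even}
Artinian Gorenstein algebras presented by quadrics, of socle degree $4$ and codimension $r$, that fail the WLP exist if and only if $r\ge14$. For every even $d\ge4$, such algebras of socle degree $d$ exist in each codimension $r\ge d+10$.
\end{cor}

\begin{proof}
For $d=4$ the WLP is equivalent to injectivity on $A_1$, so the first claim is Theorem \ref{thm:threshold}.

For $d=2q$ we use the inductive construction of \cite{GZ2}. Take an example $A$ of socle degree $4$ and codimension $r-d+4\ge14$, and let
$$\tilde A=A\otimes\K[Z_1,\dots,Z_{d-4}]/(Z_1^2,\dots,Z_{d-4}^2).$$
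This algebra is Gorenstein, is presented by quadrics, and has socle degree $d$ and codimension $r$. Given a general form $L+\sum c_iZ_i$, choose $0\ne m\in A_1$ with $Lm=0$. The form then kills the nonzero element
$$m\prod_{i=1}^{q-2}(c_{2i-1}Z_{2i-1}-c_{2i}Z_{2i})\in\tilde A_{q-1}.\qedhere$$
\end{proof}

\begin{rmk}
For $k=1$, the exponential term in Theorem \ref{thm:main} is the right one for every $1\le l\le d-2$. Indeed, tensor the Turán algebra $TA(2,\dots,2)$ of socle degree $l+2$ with $d-l-2$ copies of $\K[Z]/(Z^2)$. The result has socle degree $d$ and $h_1=2^{l+1}+l+d$. The $(d-l-1)$-th power of a general linear form kills the element $m$ above, so $\rho_{1,l}<h_1$.
\end{rmk}

\section{Complete intersections}

\subsection{Complete intersections of quadrics}

\begin{cor}\label{cor:ci}
Let $A$ be any Artinian complete intersection of $r$ quadrics, and let $L\in A_1$ be general. Then $L^s\colon A_k\to A_{k+s}$ is injective whenever $k+s\le r$ and $\binom rk<2^{r-k-s+1}$. In particular:
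\begin{enumerate}
\item $L$ is injective on $A_k$ for all $k\le 2r/9$;
\item $L$ is injective on $A_2$ for $r\ge6$, so $A$ has the WLP if $r=6$;
\item $L^s$ is injective on $A_1$ for all $s<r-\log_2r$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $d=r$ and $h_k=\binom rk$, so the first claim and (3) follow from Corollary \ref{cor:criterion}. For (2), note that $\binom r2<2^{r-2}$ when $r\ge6$. For (1), expanding $(1+2/7)^r$ gives $\binom rk\le(7/2)^k(9/7)^r$. Since $7^2<(14/9)^9$, for $k\le 2r/9$ we obtain
$$2^k\binom rk\le7^{2r/9}(9/7)^r<2^r.\qedhere$$
\end{proof}

The hyperplane sections of a smooth hypersurface $X\subset\PP^N$ have \emph{maximal variation} if the rational map sending a hyperplane $H$ to the modulus of $X\cap H$ is generically finite. For a cubic with $N\ge4$, Beauville \cite{Be2} proved that this holds if and only if a general linear form is injective from degree $2$ to degree $3$ in the Jacobian ring. (The criterion is recalled in the introduction of \cite{BMMN}.)

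\begin{cor}
For $N\ge5$, the hyperplane sections of every smooth complex cubic hypersurface in $\PP^N$ have maximal variation.
\end{cor}

\begin{proof}
The Jacobian ring is a complete intersection of $N+1\ge6$ quadrics, so Corollary \ref{cor:ci}(2) applies.
\end{proof}

Cubic threefolds are covered by \cite{AR,Be1}, and hypersurfaces of degree at least four with $N\ge3$ by \cite{BMMN}. Cubic surfaces are excluded from the problem, because plane cubics have only one modulus.

\subsection{Complete intersections of higher degree}

This subsection relies on the following theorem of \cite{OA}. \emph{In characteristic zero, a homogeneous ideal of $Q$ containing a regular sequence of degrees $e_1,\dots,e_r\ge2$ has the Hilbert function of a monomial ideal containing $X_1^{e_1},\dots,X_r^{e_r}$.}

For $e\ge2$ and $t=q(e-1)+c$ with $0\le c\le e-1$, put $\nu_e(t)=(c+1)e^q$.

\begin{cor}\label{cor:higher}
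Let $A=Q/\ann_Q(f)$ have socle degree $d$, and suppose that $\ann_Q(f)$ contains a regular sequence of $r$ forms of degree $e\ge2$. If $k+l\le d$ and $h_k<\nu_e(l+1)$, then $\rk\Hess_f^{(k,l)}=h_k$.

In particular, if $A$ is a complete intersection of $r$ forms of degree $e$, then a general linear form is injective on $A_k$ in each of the following cases:
\begin{enumerate}
\item $r\ge5$ and $k\le5(e-1)/3$;
\item $k\le\frac r2\log_2(e/2)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\rho_{k,l}<h_k$, then the algebra $B$ of Theorem \ref{thm:rows} has $B_{l+1}\ne0$. By \cite{OA}, $h_k=\dim B$ is then at least the number $\prod(c_i+1)$ of divisors of some monomial $\prod X_i^{c_i}$ of degree $l+1$ with all $c_i\le e-1$. If $0<c_i\le c_j<e-1$ with $i\neq j$, replacing $(c_i,c_j)$ by $(c_i-1,c_j+1)$ lowers this product. So the product is at least $\nu_e(l+1)$, which proves the first claim.

For a complete intersection, $d=r(e-1)$, and $h_k$ is the number of monomials of degree $k$ with all exponents less than $e$. We must check that $h_k<\nu_e(d-k)$.

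(1) It suffices to treat $k=\lfloor5(e-1)/3\rfloor$. Put $c=2(e-1)-k$. Then $(e-1)/3\le c\le e-1$ and $\nu_e(d-k)=(c+1)e^{r-2}$. Choosing first the exponents of $r-5$ of the variables shows that $h_k\le e^{r-5}\binom{k+4}4$. So it is enough to prove that
$$\binom{k+4}4<(c+1)e^3.$$
For $e=2,3,4,5$ this reads $5<16$, $35<54$, $126<128$ and $210<375$. For $e\ge6$ we have
$$\binom{k+4}{4}\le\frac{(k+5/2)^4}{24}\le\frac{625}{1944}\Big(e+\frac12\Big)^4<\frac{(e+2)e^3}{3}\le(c+1)e^3 .$$
The strict inequality here is equivalent to $625\big(\frac32e^2+\frac12e+\frac1{16}\big)<23e^3(e+2)$. This holds at $e=6$, and hence for all $e\ge6$, as one sees on dividing by $e^2$.

(2) Evaluating the Hilbert series at $1/2$ gives $h_k<2^{k+r}$. By convexity, $c+1\ge e^{c/(e-1)}$ for $0\le c\le e-1$. Also $e^{1/(e-1)}\le2$. Hence
$$\nu_e(d-k)\ge e^{\,r-k/(e-1)}\ge e^r2^{-k}\ge2^{k+r},$$
where the last inequality is the hypothesis on $k$.
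\end{proof}

\begin{thebibliography}{BMMN}

\bibitem[AAG]{AAG} C. Almeida, A. V. Andrade, R. Gondim, \emph{On higher Jacobians, Laplace equations and Lefschetz properties}, arXiv:2311.02178.

\bibitem[Al]{Al} N. Altafi, \emph{Jordan types with small parts for Artinian Gorenstein algebras of codimension three}, arXiv:2008.02338.

\bibitem[AR]{AR} A. Alzati, R. Re, \emph{Complete intersections of quadrics and the Weak Lefschetz Property}, arXiv:1802.06253.

\bibitem[AL]{AL} M. Aubry, J.-M. Lemaire, \emph{Zero divisors in enveloping algebras of graded Lie algebras}, J. Pure Appl. Algebra 38 (1985), 159--166.

\bibitem[Be1]{Be1} A. Beauville, \emph{Hyperplane sections of cubic threefolds}, Proc. Amer. Math. Soc. 153 (2025), 5167--5170.

\bibitem[Be2]{Be2} A. Beauville, \emph{Maximal variation of linear systems}, arXiv:2511.22329.

\bibitem[BM]{BM} V. Beorchia, R. M. Miró-Roig, \emph{Weak Lefschetz property of equigenerated complete intersections. Applications}, arXiv:2503.17991.

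\bibitem[BMMN]{BMMN} M. Boij, J. Migliore, R. M. Miró-Roig, U. Nagel, \emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections}, arXiv:2610.25521.

\bibitem[BF]{BF} D. Bricalli, F. F. Favale, \emph{Lefschetz properties for jacobian rings of cubic fourfolds and other Artinian algebras}, arXiv:2204.09361.

\bibitem[BFP]{BFP} D. Bricalli, F. F. Favale, G. P. Pirola, \emph{A theorem of Gordan and Noether via Gorenstein rings}, arXiv:2201.07550.

\bibitem[CG]{CG} B. Costa, R. Gondim, \emph{The Jordan type of graded Artinian Gorenstein algebras}, arXiv:1811.02072.

\bibitem[EGH]{EGH} D. Eisenbud, M. Green, J. Harris, \emph{Higher Castelnuovo theory}, Astérisque 218 (1993), 187--202.

\bibitem[GZ1]{GZ1} R. Gondim, G. Zappalà, \emph{Lefschetz properties for Artinian Gorenstein algebras presented by quadrics}, Proc. Amer. Math. Soc. 146 (2018), 993--1003.

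\bibitem[GZ2]{GZ2} R. Gondim, G. Zappalà, \emph{On mixed Hessians and the Lefschetz properties}, arXiv:1803.09664.

\bibitem[GN]{GN} P. Gordan, M. Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. 10 (1876), 547--568.

\bibitem[Gr]{Gr} M. Green, \emph{Generic initial ideals}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkhäuser, 1998.

\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. École Norm. Sup. 12 (1979), 355--452.

\bibitem[HN]{HN} T. Holleben, L. Nicklasson, \emph{Roller Coaster Gorenstein algebras and Koszul algebras failing the weak Lefschetz property}, arXiv:2502.00155.

\bibitem[HU]{HU} C. Huneke, B. Ulrich, \emph{General hyperplane sections of algebraic varieties}, J. Algebraic Geom. 2 (1993), 487--505.

\bibitem[MW]{MW} T. Maeno, J. Watanabe, \emph{Lefschetz elements of Artinian Gorenstein algebras and Hessians of homogeneous polynomials}, Illinois J. Math. 53 (2009), 591--603.

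\bibitem[MS]{MS} J. McCullough, A. Seceleanu, \emph{Quadratic Gorenstein algebras with many surprising properties}, arXiv:2004.10237.

\bibitem[MN]{MN} J. Migliore, U. Nagel, \emph{Gorenstein algebras presented by quadrics}, Collect. Math. 64 (2013), 211--233.

\bibitem[OA]{OA} OpenAI, \emph{Commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[RRR]{RRR} L. Reid, L. Roberts, M. Roitman, \emph{On complete intersections and their Hilbert functions}, Canad. Math. Bull. 34 (1991), 525--535.

\end{thebibliography}

\end{document}
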